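\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}_2}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ext}{Ext}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The integral homology of $\PSL_4(\ZZ)$ by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute, without a machine, the integral homology of $\PSL_4(\ZZ)$ in degrees $\le 5$ and its $p$-part in all degrees for $p\ge5$. This reproves a theorem of Dutour Sikiri\'c, Ellis and Sch\"urmann and corrects two of its entries.
\end{abstract}

\maketitle

\section{Introduction}

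We give a proof by hand of the following result on $G=\PSL_4(\ZZ)$. (Here $\ZZ_m$ is cyclic of order $m$, and $H_{(p)}$ is the $p$-primary torsion subgroup of $H$.)

\begin{theorem}\label{main}~
\begin{enumerate}
\item[(i)] $H_n(G,\ZZ)=\begin{cases}
0 & n=1\\
(\ZZ_2)^3 & n=2\\
\ZZ\oplus\ZZ_2\oplus(\ZZ_4)^2\oplus(\ZZ_3)^2\oplus\ZZ_5 & n=3\\
(\ZZ_2)^4\oplus\ZZ_5 & n=4\\
(\ZZ_2)^{13} & n=5.\end{cases}$
\item[(ii)] For $n\ge6$, the group $H_n(G,\ZZ)_{(5)}$ is $\ZZ_5$ if $n\equiv0,3 \bmod 4$ and is $0$ otherwise.
\item[(iii)] No $H_n(G,\ZZ)$ has $p$-torsion for a prime $p\ge7$.
\item[(iv)] The groups $H_n(G,\ZZ)$ with $n\ne0,3$ are finite.
\end{enumerate}
\end{theorem}

This is Theorem 1 of Dutour Sikiri\'c, Ellis and Sch\"urmann \cite{des}, \emph{with two corrections}. The arXiv text of \cite{des} omits the summand $\ZZ_2$ of $H_3$. In (ii) it has $(\ZZ_2^{\vphantom{2}}$-free$)$ answer $(\ZZ_5)^2$ for $n\equiv3$ and $0$ for $n\equiv0$. Both entries are false as printed, and Section \ref{corr} gives a short separate check of each. All the other assertions are proved here as they stand.

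The proof in \cite{des} builds a free $\ZZ G$-resolution by computer and applies the Smith normal form. Ours uses no resolution and has four steps. In Section \ref{cells} we name the cells of the well-rounded retract $X$ by graphs and sort them into a filtration $Y_0\subset\dots\subset Y_6=X$. (The cells go back to \v Stogrin \cite{stogrin} and to Lee and Szczarba \cite{ls}. Bui, Rahm and Wendt \cite{brw,rbw} have since used them to compute Farrell--Tate cohomology by machine.)

In Section \ref{vertex} we treat $Y_0$, whose equivariant homology is that of an amalgam of two finite groups.

In Section \ref{leray} we attach the other indecomposable cells. Six orbits cancel in pairs at the prime $2$, and the remaining three give a very small spectral sequence. (Such cancellations are the idea behind torsion subcomplex reduction \cite{rbw}.)

In Section \ref{thom} we show that the decomposable cells contribute Thom spaces, whose Euler classes force the connecting maps to vanish mod $2$. (The Euler class argument is that of Atiyah and Bott \cite[\S13]{ab}. One base space gives an amalgam met by Soul\'e \cite{soule} for $\SL_3(\ZZ)$. Cells with a bridge are also grouped together, for rational purposes, in \cite{bbc}.)

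Sections \ref{two} and \ref{odd} assemble the pieces. Write $H^G_*$ for the homology of the Borel construction, with integer coefficients unless others are shown, and say ``at $p$'' for ``after localization at $p$''. The main point is the following.

\begin{proposition}\label{table}
At $2$, and for $1\le n\le5$, the group $H_n(G,\ZZ)$ is the direct sum of the entries in column $n$ below.
\[
\begin{array}{l|ccccc}
n&1&2&3&4&5\\\hline
H_n^G(Y_0)&0&(\ZZ_2)^3&\ZZ_2\oplus(\ZZ_4)^2&(\ZZ_2)^3&(\ZZ_2)^8\\
H_n^G(Y_3,Y_2)&0&0&0&0&(\ZZ_2)^2\\
H_n^G(Y_4,Y_3)&0&0&\ZZ&0&\ZZ_2\\
H_n^G(Y_5,Y_4)&0&0&0&\ZZ_2&(\ZZ_2)^2
\end{array}
\]
\end{proposition}

\section{Perfect forms and a filtered cell complex}\label{cells}

Let $X$ be the space of positive definite quadratic forms on $\RR^4$ whose minimum on $\ZZ^4\setminus\{0\}$ is $1$ and is attained on a spanning set of $\RR^4$. For a set $S$ of pairs $\pm v$, let $e_S$ consist of the forms in $X$ with exactly these minimal vectors. We use three classical facts.

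\begin{enumerate}
\item[(a)] The space $X$ is contractible. The nonempty $e_S$ are the open cells of a decomposition into convex polytopes, which $G$ permutes with finite stabilizers $G^S$. The faces of $e_S$ are the cells $e_{S'}$ with $S'\supseteq S$. A spanning set $S$ gives a cell exactly when the $vv^t$ are the generators of a face of the Voronoi cone of a perfect form \cite{ash,martinet}.
\item[(b)] Up to equivalence the perfect forms are $\mathsf A_4$ and $\mathsf D_4$. The cone of $\mathsf A_4$ is simplicial. The cone of $\mathsf D_4$ has $64$ facets, all simplicial, in two orbits. One orbit is equivalent to $\mathsf A_4$ with one pair of roots removed. The other is equivalent to the set $B$ of the nine pairs $\pm a\otimes b$ in $\mathsf A_2\otimes\mathsf A_2$, where $a,b$ are roots \cite{voronoi,ls}. (From the roots $\pm e_i\pm e_j$ of $\mathsf D_4$, omit the three pairs $\pm(e_i+e_j)$, respectively $\pm(e_i-e_j)$, with $i<j\le3$.)
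\item[(c)] The stabilizer of $\mathsf D_4$, the rotation group of the $24$-cell modulo $\pm1$, is
$M=\{(g,h)\in S_4\times S_4:\sgn g=\sgn h\}$ \cite[Ch.~4]{cs}.
\end{enumerate}

Identify the roots $\pm(e_i-e_j)$ of $\mathsf A_4$ with the edges $ij$ of $K_5$. Deleting any pair from $B$ leaves the wheel with four spokes. So every cell, apart from those of $\mathsf D_4$ and $B$, is given by a connected graph on five vertices.

By Whitney's $2$-isomorphism theorem \cite{whitney}, the equivalences between such sets $S$ induce exactly the cycle-preserving bijections of edges. Each bijection determines the equivalence up to one sign for each block of the graph. Every $S$ has an automorphism of determinant $-1$, so the orbits of $G$ and $\GL_4(\ZZ)$ agree. There are ten $2$-connected graphs on five vertices, and six possible lists of blocks for the other connected graphs. This gives the following $18$ orbits, which we sort into \emph{stages} $k$. Here $V=C_2\times C_2$, and $D_m$ is dihedral of order $m$.

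\begin{center}
\begin{tabular}{c|l|l|l}
$k$&$S$&$\dim e_S$&$G^S$\\\hline
0&$K_5$; \ $\mathsf D_4$; \ $K_5-\{12\}$&0; 0; 1&$A_5$; $M$; $S_3$\\
1&$B$; \ wheel $K_5-\{12,34\}$&1; 2&$S_3\times S_3$; $V$\\
2&$K_5-\{12,13\}$; \ $K_5-\{12,13,45\}$&2; 3&$V$; $V$\\
 &$K_5-\{12,13,23\}$; \ $K_5-\{12,13,23,45\}$&3; 4&$S_4$; $S_4$\\
3&fan $K_5-\{12,23,34\}$; \ house; \ pentagon&3; 4; 5&$V$; $S_3$; $A_5$\\
4&a bridge with: $K_4$; \ $K_4-\{12\}$; \ a $4$-cycle&3; 4; 5&$S_4$; $D_8$; $S_4$\\
5&two triangles; \ a triangle and two bridges&4; 5&order $72$; $D_{24}$\\
6&tree&6&order $96$
\end{tabular}
\end{center}

(The house is a pentagon with one chord.) Let $Y_k$ be the union of the cells of stage $\le k$. Enlarging $S$ never raises its stage. This is clear from the blocks and the numbers of edges, once one notes that the fan does not contain $K_5-\{12,13,23,45\}=K_{2,3}$. Hence $Y_k$ is a subcomplex.

The group $\SL_4(\RR)$ acts with determinant $1$ on the space of quadratic forms. So for $S\ne\mathsf D_4$, the orientation character $\rho$ of $e_S$ is the sign of the action of $G^S$ on $S$.

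\section{Homology of the vertex stabilizers}\label{vertex}

We need the following standard facts on small groups; see \cite{am}.
\begin{itemize}
\item $H^*(S_4,\FF)=\FF[t,u,c]/(tc)$, where $t,u,c$ are $w_1,w_2,w_3$ of the permutation representation. Thus $\Sq^1u=tu+c$ and $\Sq^1c=0$.
\item $H_n(A_5,\ZZ)=0,\ \ZZ_2,\ \ZZ_{30},\ 0,\ (\ZZ_2)^2$ for $n=1,\dots,5$. In these degrees $H^*(A_5,\FF)=H^*(V,\FF)^{C_3}$ has the basis $w,v,v',w^2,wv,wv'$, where $w=x^2+xy+y^2$, $v=x^3+x^2y+y^3$ and $v'=xy(x+y)$.
\item $H_2(D_8,\ZZ)=H_2(S_4,\ZZ)=\ZZ_2$, and $H^*(D_8,\FF)$ is detected on the two four-subgroups of $D_8$.
\end{itemize}

\begin{lemma}\label{base}
At $2$, the groups $H^G_n(Y_0)$ are as in Proposition \ref{table}. Moreover $H^4_G(Y_0,\FF)$ and $H^5_G(Y_0,\FF)$ are spanned by products of classes of degrees $2$ and $3$.
\end{lemma}

\begin{proof}
The group $M$ is the kernel of $t_1+t_2\in H^1(S_4\times S_4,\FF)$. The ring $H^*(S_4\times S_4,\FF)$ embeds in a product of four polynomial rings, obtained by killing $t_i$ or $c_i$ for each $i$. The class $t_1+t_2$ is nonzero in three of them, so its annihilator is the ideal $(c_1c_2)$, which begins in degree $6$. By the Gysin sequence,
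\[
\FF[t,u_1,u_2,c_1,c_2]/(tc_1,tc_2)\longrightarrow H^*(M,\FF)
\]
is injective, and is bijective in degrees $\le5$. With $i,j\in\{1,2\}$ we find:
\[
\begin{array}{c|l|c|l|c}
n&\text{basis of }H^n(M,\FF)&\dim&\text{basis of }\Sq^1H^n&\dim\\\hline
1&t&1&t^2&1\\
2&t^2,\ u_i&3&tu_i+c_i&2\\
3&t^3,\ tu_i,\ c_i&5&t^4&1\\
4&t^4,\ t^2u_i,\ u_iu_j&6&t^3u_i,\ u_1c_2+u_2c_1&3\\
5&t^5,\ t^3u_i,\ tu_iu_j,\ u_ic_j&10&t^6,\ t^2u_iu_j,\ c_ic_j&7
\end{array}
\]
By universal coefficients, $H_n(M,\ZZ)_{(2)}$ has $1,2,3,3,7$ cyclic summands. The last column counts those of order $2$. Since $V\times V$ has index $18$ in $M$, the transfer shows that $4$ kills these groups. They are therefore
\[
\ZZ_2,\quad(\ZZ_2)^2,\quad\ZZ_2\oplus(\ZZ_4)^2,\quad(\ZZ_2)^3,\quad(\ZZ_2)^7.
\]

The quotient $Y_0/G$ is a segment, with vertex groups $A_5$ and $M$ and edge group $S_3$. This $S_3$ does not lie in $\ker t=A_4\times A_4$, whose Sylow $2$-subgroup is normal. So $t$ splits $H_*(S_3)\to H_*(M)$ at $2$. The Mayer--Vietoris sequence gives
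\[
H_n^G(Y_0)\cong H_n(A_5)\oplus H_n(M)/H_n(C_2)\qquad(n\ge1)
\]
at $2$, which is the first assertion.

It also identifies $H^*_G(Y_0,\FF)$ with the ring of pairs in $H^*(M,\FF)\times H^*(A_5,\FF)$ that agree on $C_2\subset S_3$. The classes $w,v$ are nonzero on $C_2$, and $v'$ is zero there. So the projection to $H^n(M,\FF)$ is onto for $n\ge2$. Its kernel is zero in degree $4$, and is spanned by $(0,wv')=(t^2,w)(0,v')$ in degree $5$. Finally, each basis element of degree $4$ or $5$ in the table is a product of classes of degrees $2$ and $3$.
\end{proof}

\section{The Leray spectral sequence}\label{leray}

For a pair of $G$-subcomplexes $(Y',Y)$ there is a spectral sequence \cite[VII.7]{brown}
\[
E^1_{p,q}=\bigoplus H_q(G^S,\ZZ^\rho)\Rightarrow H^G_{p+q}(Y',Y),
\]
the sum being over the orbits of $p$-cells $e_S$ in $Y'\setminus Y$. Suppose the pairs consisting of a cell of type $S$ and a facet of type $S'$ form a single orbit. Then that component of $d^1$ is, up to sign, the transfer from $G^S$ to $G^S\cap G^{S'}$ followed by the map induced by inclusion in $G^{S'}$.

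\begin{lemma}\label{indec}~
\begin{enumerate}
\item[(i)] The map $H^G_*(Y_0)\to H^G_*(Y_2)$ is an isomorphism at $2$.
\item[(ii)] At $3$, $H^G_*(Y_2)\cong H_*(S_3\times S_3)$. At $p\ge5$, the map $H_*(A_5)\to H_*^G(Y_2)$ given by the vertex $K_5$ is an isomorphism.
\item[(iii)] $H^G_n(Y_3,Y_2)$ is $0$ for $n\le3$, is $\ZZ_5$ for $n=4$, and is $(\ZZ_2)^2$ for $n=5$. At $p\ge5$ and for $n>5$ it is $H_{n-5}(A_5)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each row of stage $2$, the second graph arises from the first by deleting the edge $45$, and by no other deletion. The vector $45$ is recovered from the second graph as the sum of two edges in series, that is, edges lying on the same cycles. So the two stabilizers coincide, and the boundary map between the two orbits is an isomorphism. Thus $H^G_*(Y_2,Y_1)=0$.

The group $G^B=S_3\times S_3$ permutes the nine pairs of $B$ transitively. The stabilizer of one of them has order $4$, so it is the whole stabilizer of the remaining wheel. Hence $d^1$ for $(Y_1,Y_0)$ is induced by $V\subset S_3\times S_3$. This is an isomorphism at $2$, because the Sylow $3$-subgroup is normal and $\rho$ is trivial on it. This proves (i).

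On $G^B$ we have $\rho=\sgn\times\sgn$, which is nontrivial on $V$. So the wheel contributes nothing at odd primes, and $G^B$ reverses the edge $e_B$. The rest of $Y_1$ has as quotient a path of groups
\[
A_5\supset S_3\subset M\supset N\subset S_3\times S_3,\qquad N=\ker\rho=(C_3)^2\rtimes C_2 .
\]
As $N$ has no nontrivial normal $2$-subgroup, $M=(V\times V)\rtimes N$. Thus $N\subset M$ is a homology isomorphism at $3$. So is $S_3\subset A_5$, the normalizer of an abelian Sylow subgroup. At $p\ge5$ only $A_5$ can have homology in positive degrees. This proves (ii).

For (iii), write the fan as $\{b_1,b_2,c_1,c_2,x,y,x+y\}$ with $x=b_1+b_2$ and $y=c_1+c_2$. Transposing two edges in series is a reflection. So the stabilizer of the fan is generated by
\[
\varphi=(b_1b_2)(c_1c_2),\qquad\psi=(b_1c_1)(b_2c_2)(xy),
\]
with $\rho(\varphi)=1$ and $\rho(\psi)=-1$. For the same reason, the stabilizers of the house and the pentagon consist of the even permutations in $S_2\times S_3$ and in $S_5$, and $\rho$ is trivial on them.

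A house is obtained from the fan just by deleting $x$ or $y$. These incidences form one orbit, with stabilizer $\langle\varphi\rangle$. A pentagon is obtained from the house just by deleting the chord, so these incidences have stabilizer $S_3$. The relevant part of $E^1$ is
\[
\begin{array}{c|ccc}
q=2&(\ZZ_2)^2&0&\\
q=1&\ZZ_2&\ZZ_2&0\\
q=0&\ZZ_2&\ZZ&\ZZ\\\hline
&p=3&p=4&p=5
\end{array}
\]
where the first column comes from the K\"unneth formula for $\langle\varphi\rangle\times\langle\psi\rangle$. The transfer from $S_3$ to $\langle\varphi\rangle$ has odd index. So $d^1\colon E^1_{4,q}\to E^1_{3,q}$ is onto for $q=0$ and bijective for $q=1$. The map $E^1_{5,0}\to E^1_{4,0}$ is multiplication by $\pm[A_5:S_3]=\pm10$. In total degree $\le5$ there remain only $E^2_{4,0}=2\ZZ/10\ZZ$ and $E^2_{3,2}=(\ZZ_2)^2$, and no further differential can touch them. At $p\ge5$ the only terms with $q>0$ are the $H_q(A_5)$.
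\end{proof}

\section{Decomposable forms and Euler classes}\label{thom}

Let $k=4,5$ or $6$. A cell $e_S$ of stage $k$ determines a direct sum decomposition of $\ZZ^4$, with $S$ contained in the union of the summands. The ranks are $(3,1)$, $(2,2)$ and $(1,1,1,1)$ respectively; for a triangle and two bridges, the bridges span one summand. A face of $e_S$ of the same stage determines the same decomposition.

Write $q\in e_S$ as $q_0+b$, with $q_0$ block diagonal and $b$ off-diagonal. Let $P_k$ be the set of forms in cells of stage $k$ with $b=0$. Let $\nu$ be the $G$-vector bundle over $P_k$ whose fibre is the space of all $b$. Its rank $r$ is $3$, $4$ or $6$. Let $\chi$ be its orientation system.

\begin{lemma}\label{disc}
We have $H^G_n(Y_k,Y_{k-1})\cong H^G_{n-r}(P_k,\ZZ^\chi)$. With coefficients $\FF$, the composite
\[
H^{n-r}_G(P_k)\cong H^n_G(Y_k,Y_{k-1})\to H^n_G(Y_k)\to H^n_G(P_k)
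\]
is multiplication by the Euler class $w_r(\nu)$.
\end{lemma}

\begin{proof}
Changing signs on the summands preserves the convex set $e_S$. Averaging shows that $q\in e_S$ implies $q_0\in e_S$. A block diagonal form in $\overline{e_S}$ has all its minimal vectors in the summands, so it lies in a cell of stage $k$. Hence $P_k$ is closed, and it meets $\overline{e_S}$ in the linear slice $b=0$, which contains points of $e_S$. Project radially from one such point in each cell, in order of decreasing dimension. This deforms $Y_k\setminus P_k$ onto $Y_{k-1}$.

If $q_0\in P_k$, then $q_0(v)\ge2$ for every lattice vector $v$ outside the summands. So the forms $q_0+b$ with $|b|\le q_0/3$ have the same minimal vectors as $q_0$. They make up an invariant neighbourhood of $P_k$ in $Y_k$, which is a disc bundle in $\nu$. Now apply excision and the Thom isomorphism.
\end{proof}

\begin{lemma}\label{dec}~
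\begin{enumerate}
\item[(i)] For $n\le5$, the integral groups $H^G_n(Y_4,Y_3)$ and $H^G_n(Y_5,Y_4)$ are those listed in Proposition \ref{table}, and $H^G_n(Y_6,Y_5)=0$.
\item[(ii)] At $p\ge5$, $H^G_n(X,Y_3)$ is free of rank one for $n=3$ and is zero otherwise.
\item[(iii)] For $k=4,5,6$ and $n\le5$, the map $H^n_G(Y_k,\FF)\to H^n_G(Y_{k-1},\FF)$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an elementary abelian $2$-subgroup $E$ \emph{good} if it fixes a point of $P_k$ but no nonzero vector in the fibre of $\nu$ there. Then $w_r(\nu)$ restricts to a product of nonzero linear forms in the polynomial ring $H^*(E,\FF)$. Suppose that $H^m_G(P_k,\FF)$ is detected on good subgroups for $m\le6-r$. Then Lemma \ref{disc} shows that $H^n_G(Y_k,Y_{k-1},\FF)\to H^n_G(Y_k,\FF)$ is injective for $n\le6$, which is (iii). We check this detection, and compute the homology, one stage at a time.

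\medskip\noindent\emph{Stage $4$.} The stabilizer of the decomposition is $\SL_3(\ZZ)$, acting on the fibre by the dual of its standard representation. So $\chi$ is trivial, and four-subgroups fixing a point are good.

The vertices, edges and $2$-cells of $P_4$ correspond to $K_4$, $K_4-\{12\}$ and the $4$-cycle. Each edge lies in exactly one $2$-cell (delete the chord), and each $2$-cell has $[S_4:D_8]=3$ edges. So $P_4$ deforms equivariantly onto the graph joining the centre of each triangle to its corners. The quotient of this graph is a segment with groups $S_4\supset D_8\subset S_4$.

One $S_4$ permutes the vertices of $K_4$, and the other permutes the edges of a $4$-cycle in $K_4$. Their signs restrict to distinct nontrivial characters of $D_8$. Thus $H_1(D_8)\to H_1(S_4)^2$ is bijective. Also $H_2(D_8)\to H_2(S_4)^2$ is the diagonal map of $\ZZ_2$, since $D_8$ is a Sylow subgroup. By Mayer--Vietoris,
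\[
H^G_m(P_4)=\ZZ,\ 0,\ \ZZ_2\qquad(m=0,1,2),
\]
and at $p\ge5$ only $H_0^G$ is nonzero. By universal coefficients, $H_m(D_8,\FF)\to H_m(S_4,\FF)^2$ is injective for $m\le2$. So for $m\le3$ the group $H^m_G(P_4,\FF)$ consists of the pairs of classes that agree on $D_8$. It therefore embeds in $H^m(D_8,\FF)$, which is detected on good subgroups.

\medskip\noindent\emph{Stage $5$.} Here $P_5$ is a graph. Its vertices are the forms $\mathsf A_2\oplus\mathsf A_2$. Its edges consist of the forms $\mathsf A_2\oplus\left(\begin{smallmatrix}1&x\\x&1\end{smallmatrix}\right)$ with $|x|<\frac12$, and are reversed by their stabilizers. Let $z=(1,-1)$, let $\sigma$ act as the same Weyl reflection on both copies of $\mathsf A_2$, and let $s$ exchange the copies. The quotient is a segment with groups $G'\supset J\subset G''$, where
\[
G'=(C_3)^2\rtimes\langle z,\sigma,s\rangle,\qquad J=C_3\rtimes\langle z,\sigma\rangle,\qquad G''=C_3\rtimes D_8 .
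\]
We have $\langle z,\sigma,s\rangle\cong(C_2)^3$. The element $z$ is central in all three groups, and $\sigma$ inverts $(C_3)^2$.

The fibre of $\nu$ is the space of $2\times2$ matrices, on which $s$ acts by transposition. So $\chi(s)=-1$, while $\chi$ is trivial on elements preserving each summand. The map $H_0(J)\to H_0(G',\ZZ^\chi)\oplus H_0(G'')=\ZZ_2\oplus\ZZ$ is injective with cokernel $\ZZ_2$. The map $H_1(J)\to H_1(G',\ZZ^\chi)$ is bijective. Indeed, at $2$ this is the K\"unneth formula for $\langle z,\sigma\rangle\times\langle s\rangle$, and at $3$ both sides vanish because of $\sigma$. Hence
\[
H_0^G(P_5,\ZZ^\chi)=\ZZ_2,\qquad H_1^G(P_5,\ZZ^\chi)\cong H_1(G'')=(\ZZ_2)^2,
\]
and all the homology vanishes at $p\ge5$.

With coefficients $\FF$, the map $H^*(G')\to H^*(J)$ is restriction from $(C_2)^3$ to $(C_2)^2$, which is onto. So $H^*_G(P_5)$ embeds in $H^*((C_2)^3)\oplus H^*(D_8)$. It is thus detected on elementary abelian subgroups containing $z$. These are good, because $z$ acts on the fibre by $-1$.

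\medskip\noindent\emph{Stage $6$.} Now $P_6$ is the orbit of the identity form, and $r=6$. Its stabilizer has order $96$ and reverses orientation, so it contributes nothing below degree $6$ and nothing at $p\ge5$. The diagonal matrices in $G$ form a good subgroup, which detects $H^0$.
\end{proof}

\section{The prime $2$}\label{two}

In this section integral homology is localized at $2$.

\begin{lemma}\label{split}
Let $(Y',Y)$ be a pair of spaces with $H_n(Y,\FF)\to H_n(Y',\FF)$ injective for $n\le5$. Suppose that $H_n(Y',Y)$ is zero for $n\le2$, free for $n=3$, and killed by $2$ for $n=4,5$. Suppose also that $H_2(Y)$ and $H_5(Y)$ are killed by $2$. Then $H_n(Y')\cong H_n(Y)\oplus H_n(Y',Y)$ for $n\le5$.
\end{lemma}

\begin{proof}
For $n=2,5$ the group $H_n(Y)$ embeds in $H_n(Y,\FF)$, so it embeds in $H_n(Y')$. In particular $H_3(Y')$ maps onto the free module $H_3(Y',Y)$.

For $n=4,5$, each element of $H_n(Y',Y)$ is the Bockstein of some $\xi\in H_{n+1}(Y',Y,\FF)$. By hypothesis $\xi$ lifts to $H_{n+1}(Y',\FF)$. The Bockstein of the lift is a preimage in $H_n(Y')$ killed by $2$. So $H_n(Y')\to H_n(Y',Y)$ is split surjective. The long exact sequence thus breaks into split short exact sequences for $n\le5$.
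\end{proof}

By Lemma \ref{indec}(i) we may replace $Y_0$ by $Y_2$ in Lemma \ref{base}. By Lemma \ref{indec}(iii), $H^n_G(Y_3,Y_2,\FF)=0$ for $n\le4$. So the restriction $H^n_G(Y_3,\FF)\to H^n_G(Y_2,\FF)$ is onto for $n\le3$. It is a ring homomorphism, so by Lemma \ref{base} it is onto for $n\le5$. Lemma \ref{dec}(iii) gives the same conclusion for the later stages.

We may therefore apply Lemma \ref{split} to the Borel constructions of $(Y_k,Y_{k-1})$ for $k=3,4,5,6$ in turn. At each stage $H_2$ and $H_5$ remain killed by $2$. As $X$ is contractible, $H^G_*(X)=H_*(G)$, and Proposition \ref{table} follows.

\section{The odd primes}\label{odd}

At $3$, Lemma \ref{indec}(ii) shows that $H_n^G(Y_2)$ is $(\ZZ_3)^2$ for $n=3$ and is zero for $n=1,2,4,5$. By Lemmas \ref{indec}(iii) and \ref{dec}(i), $H^G_n(X,Y_2)$ is free of rank one for $n=3$ and is zero for the other $n\le5$. So in degrees $\le5$ the only $3$-torsion in $H_*(G)$ is $(\ZZ_3)^2\subset H_3(G)$.

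At $p\ge7$, Lemmas \ref{indec} and \ref{dec}(ii) show that $H_n(G)$ is free of rank one for $n=0,3$ and is zero otherwise. All the $H_n(G,\ZZ)$ are finitely generated, so Theorem \ref{main}(iii) and (iv) follow.

At $5$, the same lemmas give for $n>0$
\[
H_n^G(Y_2)=H_n(A_5)=\begin{cases}\ZZ_5&n\equiv3\bmod4\\0&\text{otherwise,}\end{cases}\qquad
H^G_n(X,Y_2)=\begin{cases}\ZZ&n=3\\ \ZZ_5&n\equiv0\bmod 4\\0&\text{otherwise.}\end{cases}
\]
It remains to show that the connecting maps vanish, that is, that $H_{4m-1}(C_5)\to H_{4m-1}(G)$ is nonzero for $C_5\subset A_5$ and $m\ge1$.

The maximal compact subgroup of $\PSL_4(\RR)$ is $\SO(3)\times\SO(3)$. Its two factors give first Pontryagin classes $\pi_+,\pi_-\in H^4(G,\ZZ)$. A subgroup $C$ of prime order is conjugate into $\SO(3)\times\SO(3)$. If it maps nontrivially to a factor, the corresponding class restricts to the square of a generator of $H^2(C,\ZZ)$. Hence $\pi_+^m$ or $\pi_-^m$ is nonzero on $C_5$. By (iv), $H^{4m}(G,\ZZ)=\Ext(H_{4m-1}(G),\ZZ)$, so the map on $H_{4m-1}$ is nonzero.

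Thus $H_n(G,\ZZ)_{(5)}$ is $\ZZ_5$ for positive $n\equiv0,3\bmod4$ and is zero otherwise. This proves Theorem \ref{main}(ii). Together with Proposition \ref{table} and the results at $3$ and at $p\ge7$, it proves Theorem \ref{main}(i). \qed

\section{The two corrections}\label{corr}

Neither correction depends on the calculation above.

Let $\pi'\in H^4(G,\ZZ)$ be the first Pontryagin class of the permutation representation of $G$ on the $16$ vectors of $\FF^4$. Restrict $(\pi_+,\pi_-,\pi')$ to $H^4(C_2,\ZZ)=\ZZ_2$ for three involutions of $G$.
\begin{itemize}
\item The matrix $\mathrm{diag}(1,1,-1,-1)$ gives $(1,1,0)$.
\item The permutation matrix of $(12)(34)$ is conjugate to it in $\PSL_4(\RR)$, and acts on $\FF^4$ by six transpositions. It gives $(1,1,1)$.
\item A complex structure lies in a single factor $\SO(3)$, and gives $(1,0,*)$ or $(0,1,*)$.
\end{itemize}
So $H^4(G,\ZZ)$ maps onto $(\ZZ_2)^3$. The values printed in \cite{des} would give $H^4(G,\ZZ)=(\ZZ_4)^2\oplus(\ZZ_3)^2\oplus\ZZ_5$, which does not.

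As for (ii), the $5$-primary $E^1$-page in \cite[Proposition 5]{des} has its terms $\ZZ_5$ in total degrees $3+4m$ and $8+4m$. No degree carries two of them, so $(\ZZ_5)^2$ cannot occur.

\begin{thebibliography}{99}
\bibitem{am} A. Adem and R. J. Milgram, \emph{Cohomology of finite groups}, 2nd ed., Springer, 2004.
\bibitem{ash} A. Ash, Small-dimensional classifying spaces for arithmetic subgroups of general linear groups, \emph{Duke Math. J.} 51 (1984), 459--468.
\bibitem{ab} M. F. Atiyah and R. Bott, The Yang--Mills equations over Riemann surfaces, \emph{Philos. Trans. Roy. Soc. London A} 308 (1983), 523--615.
\bibitem{bbc} M. Brandt, J. Bruce, M. Chan, M. Melo, G. Moreland and C. Wolfe, On the top-weight rational cohomology of $A_g$, arXiv:2012.02892.
\bibitem{brown} K. S. Brown, \emph{Cohomology of groups}, Springer, 1982.
\bibitem{brw} A. T. Bui, A. D. Rahm and M. Wendt, The Farrell--Tate and Bredon homology for $\PSL_4(\ZZ)$ via cell subdivisions, \emph{J. Pure Appl. Algebra} 223 (2019), 2872--2888.
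\bibitem{cs} J. H. Conway and D. A. Smith, \emph{On quaternions and octonions}, A K Peters, 2003.
\bibitem{des} M. Dutour Sikiri\'c, G. Ellis and A. Sch\"urmann, On the integral homology of $\PSL_4(\ZZ)$ and other arithmetic groups, arXiv:1101.4506.
\bibitem{ls} R. Lee and R. H. Szczarba, On the torsion in $K_4(\ZZ)$ and $K_5(\ZZ)$, \emph{Duke Math. J.} 45 (1978), 101--129.
\bibitem{martinet} J. Martinet, \emph{Perfect lattices in Euclidean spaces}, Springer, 2003.
\bibitem{rbw} A. D. Rahm, A. T. Bui and M. Wendt, The $2$-torsion in the Farrell--Tate cohomology of $\PSL_4(\ZZ)$, and torsion subcomplex reduction via discrete Morse theory, arXiv:2507.15368.
\bibitem{soule} C. Soul\'e, The cohomology of $\SL_3(\ZZ)$, \emph{Topology} 17 (1978), 1--22.
\bibitem{stogrin} M. I. \v Stogrin, Locally quasi-densest lattice packings of spheres, \emph{Dokl. Akad. Nauk SSSR} 218 (1974), 62--65.
\bibitem{voronoi} G. Voronoi, Sur quelques propri\'et\'es des formes quadratiques positives parfaites, \emph{J. Reine Angew. Math.} 133 (1908), 97--178.
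\bibitem{whitney} H. Whitney, $2$-isomorphic graphs, \emph{Amer. J. Math.} 55 (1933), 245--254.
\end{thebibliography}

\end{document}
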